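# A Short Proof of Percolation at Criticality for Scale Invariant Soups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Broman and Camia states that the random fractal left uncovered by a scale invariant Poisson soup in $\mathbb R^d$, $d\ge2$, has a connectivity phase transition, and that it still has components larger than one point at the critical intensity. We give a short proof that uses no result from percolation theory. A set crossing a shell must cross two distant smaller shells. We apply this observation once to the uncovered region and once to the covered one.

We take the uncovered region to be closed, by removing the interiors of the sets in the soup. The original proof tacitly needs a convention of this kind, and we show that it cannot be dropped. If boundaries are removed too, the theorem remains true for convex sets but is false in general for $d\ge4$.

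## 1 Introduction

When randomly placed sets of all small sizes are removed from space in a scale invariant way, a random fractal remains. If few sets are removed, it has nontrivial connected pieces. If many are removed, it is totally disconnected. For Mandelbrot's fractal percolation in the plane, Chayes, Chayes and Durrett [6] found that the critical point belongs to the connected phase (see also [7]). Broman and Camia [3] obtained this conclusion for Poisson soups in every dimension.

Their plan is to show that the probability $\Phi$ of crossing a shell is semicontinuous in the intensity and cannot take small positive values. The gap comes from the domination theorem of [12] and the decay of connectivity in subcritical site percolation. Positivity of the critical point needs a second domination and the existence of a connected phase for Mandelbrot's model. Finiteness comes from a multiscale covering estimate. For Mandelbrot's model, a gap was later derived from Hausdorff dimension bounds in [4].

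We keep the plan of [3] and dispense with all these tools. The gap follows from the inequality $\Phi\le N\Phi^2$. The same inequality for the covered region, with an error term, shows that the critical point is positive. Finiteness takes one line. A zero-one law then gives probability one in bounded domains, where the argument in [3] stops at positive probability.

Quadratic rescaling inequalities are classical (see, e.g., [1]). The two-shell form used here is Gouéré's [8], and he applied it to the covered region of multiscale Boolean models in [9]. Our observation is that for the uncovered region of a soup the error term disappears and the same number appears on both sides.

The main result is stated in Section 2, and Section 3 concerns the boundaries of the sets. The proofs are in Section 4. Section 4.1 alone contains the whole proof of the main result.

### 1.1 Two Examples and a Convention

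The basic examples are the scale invariant Boolean model, whose balls have centers and radii with intensity $\lambda r^{-d-1}\,dx\,dr$, and the soup of filled Brownian loops in the plane [11]. One commonly removes open balls in the first model [5] and the interiors of the loops in the second [13]. The fractal is then closed. We follow this convention.

The theorem in [3] is worded for the complement of the compact sets themselves. Its proof identifies the crossing probability with the limit of the crossing probabilities obtained by ignoring sets smaller than $\varepsilon$. Compactness justifies this step for closed complements, but not for complements of compact sets. (Broman [2] points out the analogous difficulty in deciding whether the fractal is empty.) Section 3 shows that the difficulty affects the statement as well as the proof.

## 2 Definitions and Main Results

Our hypotheses are those of [3]. Let $d\ge2$, and let $\mu$ be a nonzero measure on the compact connected subsets of $\mathbb R^d$ with nonempty interior. Its $\sigma$-algebra contains the Borel sets of the Hausdorff metric. We assume that $\mu$ is invariant under translations and dilations, and that:

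$(\star)$ For every bounded set and all $0<d_1<d_2$, the sets $K$ that meet it and satisfy $d_1<\operatorname{diam}K\le d_2$ have finite $\mu$-measure.

Consider a Poisson process with intensity $\lambda\mu$. Its sets of diameter at most $\delta$ form the *full space soup with cutoff* $\delta$. Its sets contained in a *domain* $D$, meaning a nonempty bounded open set, form the *soup in* $D$. The corresponding fractals are
$$
V_\delta=\mathbb R^d\setminus\bigcup_{\operatorname{diam}K\le\delta}\operatorname{int}K,
\qquad
V_D=D\setminus\bigcup_{K\subset D}\operatorname{int}K .
$$
A *continuum* is a compact connected set with more than one point.

**Theorem 2.1.** *There is $\lambda_c=\lambda_c(\mu)\in(0,\infty)$ such that, for every cutoff $\delta$ and every domain $D$, the following holds with probability one. If $\lambda\le\lambda_c$, each of $V_\delta$ and $V_D$ contains a continuum. If $\lambda>\lambda_c$, both are totally disconnected.*

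## 3 Removing the Boundaries

Define $V'_\delta\subset V_\delta$ and $V'_D\subset V_D$ by removing $K$ in place of $\operatorname{int}K$. For closed balls, for instance, this does not change the result.

**Theorem 3.1.** *If $\mu$ is concentrated on convex sets, then Theorem 2.1 also holds for $V'_\delta$ and $V'_D$, with the same $\lambda_c$.*

In general, however, the critical point can move to the other phase.

**Theorem 3.2.** *For every $d\ge4$ there are a measure $\mu$ satisfying the hypotheses of Section 2 and a number $\lambda_*\in(0,\infty)$ with the following property. The set $V'_\delta$ contains a continuum with positive probability for all $\lambda<\lambda_*$, but is almost surely totally disconnected for $\lambda=\lambda_*$.*

Thus Theorem 2.1 cannot hold in the same generality with $V'$ in place of $V$. We do not decide whether it holds for $V'$ when the sets are nonconvex and $d=2$ or $3$.

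## 4 Proofs

### 4.1 Proof of the Main Result

We use two standard facts from topology.

**(F1)** If a compact set $F\subset\mathbb R^d$ contains no continuum and $E,E'$ are disjoint closed sets, then $F$ is covered by two open sets $G\supset E$ and $G'\supset E'$ with disjoint closures. Indeed, $F$ is zero-dimensional [10], so it splits into two disjoint compact sets containing $F\cap E$ and $F\cap E'$. Add $E$ and $E'$ to these and take neighborhoods.

**(F2)** (Poincaré–Miranda.) Let $f,g$ be continuous on a closed square. Suppose $f\le0$ on the left side, $f\ge0$ on the right side, $g\le0$ on the bottom and $g\ge0$ on the top. Then $f$ and $g$ have a common zero.

Write $B(x,r)=x+(-r,r)^d$, and let $A(x,r)$ be the shell between $B(x,r)$ and $B(x,2r)$. A *wall* of $A(x,r)$ is the boundary of an open set $G$ with $\overline B(x,r)\subset G\subset B(x,2r)$. A set $F$ *crosses* $A(x,r)$ if it meets every wall. This depends only on $F\cap\overline B(x,2r)$, and has the following properties.

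- **(a)** A connected set that meets both $\overline B(x,r)$ and $B(x,2r)^c$ crosses $A(x,r)$.
- **(b)** If a closed set $F$ crosses $A(x,r)$, then $F\cap\overline B(x,2r)$ contains a continuum. Otherwise (F1) would give a wall missing $F$.
- **(c)** A decreasing intersection of closed sets that cross $A(x,r)$ also crosses it, since walls are compact.

For closed $F$ it suffices to test finite unions $G$ of rational cubes, so crossing is measurable. Containing a continuum is an analytic event, hence measurable once the probability space is completed.

**Proof of Theorem 2.1.** Some rational cube lies in $\operatorname{int}K$ for a family of sets $K$ of positive measure. By invariance, we can therefore fix $L$ such that
$$
a:=\mu\{K:\operatorname{diam}K\le L,\ \overline B(0,2)\subset\operatorname{int}K\}>0 .
$$
Again by invariance,
$$
\Phi(\lambda):=P\big(V_{Lr}\text{ crosses }A(x,r)\big)
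$$
does not depend on $x$ or $r$. It is nonincreasing, and $\Phi(\lambda)\le e^{-a\lambda}$. The following three lemmas are proved below.

**Lemma 4.1.** *There is $N=N(d,L)$ such that $\Phi\le N\Phi^2$.*

**Lemma 4.2.** *$\Phi$ is upper semicontinuous.*

**Lemma 4.3.** *$\Phi(\lambda)\ge1/2$ for all small $\lambda$.*

By Lemma 4.1, $\{\Phi=0\}=\{\Phi<1/N\}$. This set contains all large $\lambda$, is open by Lemma 4.2, and omits all small $\lambda$ by Lemma 4.3. So it equals $(\lambda_c,\infty)$ for some $0<\lambda_c<\infty$.

**The Disconnected Phase.** Let $\lambda>\lambda_c$. Almost surely, there are no rational $x,r$ for which $V_{Lr}$ crosses $A(x,r)$.

Suppose that $V_\delta$ or $V_D$ has a connected subset $\Gamma$ with more than one point. By (a), $\Gamma$ crosses arbitrarily small rational shells $A(x,r)$ around one of its points. For small $r$, every set of diameter at most $Lr$ that meets $\overline B(x,2r)$ belongs to the soup in question. Hence $\Gamma\cap\overline B(x,2r)\subset V_{Lr}$, a contradiction.

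**The Connected Phase in Full Space.** Let $\lambda\le\lambda_c$. Widely separated translates of $A(0,1)$ are crossed by $V_L$ independently, each with probability $\Phi(\lambda)>0$. By (b), $V_L$ almost surely contains a continuum. By scaling, so does $V_\delta$.

**The Connected Phase in a Domain.** Let $T_D$ be the event that $V_D\setminus C$ contains a continuum for every compact $C\subset D$. Deleting finitely many sets from the soup in $D$ does not affect $T_D$. By $(\star)$, it is therefore determined by the sets of diameter at most $1/n$, for every $n$. By Kolmogorov's zero-one law, it suffices to show that $P(T_D)>0$ for $\lambda\le\lambda_c$.

Take $\delta\ge\operatorname{diam}D$, a continuum $\Gamma\subset V_\delta$, and distinct points $u,v\in\Gamma$. Some rational translate $D'$ of $D$ contains $u$ but not $v$: place $u$ at a point of $D'$ that is nearly extreme in the direction $v-u$.

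The set $\Gamma\cap D'$ lies in $V_{D'}$. It is a nonempty proper open subset of $\Gamma$, so it is not compact. Hence, for every compact $C\subset D'$, the continuum $\Gamma$ has a point in the open set $D'\setminus C$. By (a) and (b), it contains a continuum there.

Thus, almost surely, $T_{D'}$ occurs for some rational translate $D'$. These countably many events all have probability $P(T_D)$, which is therefore positive. $\square$

It remains to prove the lemmas.

**Proof of Lemma 4.1.** Let $s=1/(2L+9)$. Choose finite sets $X\subset\partial B(0,1)$ and $Y\subset\partial B(0,3/2)$ such that the cubes $B(\cdot,s)$ centered at their points cover the respective surfaces. Put $N=|X||Y|$. We claim:

> **(1)** Any set that crosses $A(0,1)$ crosses $A(x,s)$ for some $x\in X$, and crosses $A(y,s)$ for some $y\in Y$.

Indeed, suppose the set misses a wall $\partial G_x$ of $A(x,s)$ for every $x\in X$. The boundary of $B(0,1)\cup\bigcup_xG_x$ is a wall of $A(0,1)$ contained in $\bigcup_x\partial G_x$, so the set misses it too. For $Y$, use $B(0,3/2)$ in place of $B(0,1)$.

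The cubes $\overline B(x,2s)$ and $\overline B(y,2s)$ are at distance at least $1/2-4s>Ls$, so no set of diameter at most $Ls$ meets both. Hence $V_{Ls}$ crosses $A(x,s)$ and $A(y,s)$ independently, each with probability $\Phi$. Since $V_L\subset V_{Ls}$, summing over $(x,y)$ in (1) gives $\Phi\le N\Phi^2$. $\square$

**Proof of Lemma 4.2.** Let $W_n$ be the complement of the interiors of the sets with diameter in $(Ls^n,L]$, and let $\Phi_n$ be the probability that $W_n$ crosses $A(0,1)$. By $(\star)$, this event involves only a family of sets of finite measure, say $b_n$. Raising $\lambda$ by $h$ adds such a set with probability at most $hb_n$, so $\Phi_n$ is continuous. By (c), $\Phi=\inf_n\Phi_n$. $\square$

**Proof of Lemma 4.3.** Let $Z_n$ be the union of the sets with diameter in $(Ls^n,L]$, and let $\pi_n$ be the probability that $Z_n$ crosses $A(0,1)$.

With probability at least $1-\lambda b_1$, no set with diameter in $(Ls,L]$ meets $\overline B(0,2)$. The union of the other sets of $Z_{n+1}$ is distributed as $sZ_n$. So (1) and the same independence as before give
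$$
\pi_0=0,\qquad \pi_{n+1}\le\lambda b_1+N\pi_n^2 .
$$
If $\lambda b_1\le1/(4N)$, induction yields $\pi_n\le1/(2N)\le 1/2$ for all $n$.

Let $z=(2,-1,0,\dots,0)$. With probability at least $1/2$, the set $Z_n$ misses some wall of $A(z,1)$, and this wall then lies in $W_n$.

Every wall $\partial H$ of $A(z,1)$ meets every wall $\partial G$ of $A(0,1)$. To see this, consider the square $[1,2]\times[0,1]\times\{0\}^{d-2}$. Its left side is in $G$, its right side is outside $G$, its bottom is in $H$, and its top is outside $H$. Apply (F2) to $f=\operatorname{dist}(\cdot,G)-\operatorname{dist}(\cdot,G^c)$ and the analogous function for $H$.

Hence $\Phi_n\ge1/2$ for all $n$, and so $\Phi\ge1/2$. $\square$

**Remark.** Closedness of the fractal entered only through (b) and (c), that is, in passing from crossings by every $W_n$ to a continuum in their intersection. This is the step of [3] discussed in Section 1.1.

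### 4.2 Proofs Concerning the Boundaries

**Proof of Theorem 3.1.** Since $V'\subset V$, only $\lambda\le\lambda_c$ needs attention. Write $K=x+rS$, where $x$ is the centroid of $K$ and $r$ is its diameter.

Restrict $S$ to any measurable family. The image of $\mu$ under $K\mapsto(x,r)$ is then locally finite and invariant under translations and dilations. By uniqueness of Haar measure, it is a multiple of $r^{-d-1}dx\,dr$. Hence $\mu=r^{-d-1}dx\,dr\,\nu(dS)$ for some measure $\nu$.

For $r\le\delta$, define $\psi(r)>r$ by
$$
\psi(r)^{-d}=r^{-d}-\tfrac12\delta^{-d}.
$$
This map preserves $r^{-d-1}dr$. So replacing each $x+rS$ by $x+\psi(r)S$ turns the soup with cutoff $\delta$ into a soup with cutoff $2^{1/d}\delta$ and the *same* intensity. By convexity, each old set lies in the interior of the new one. Theorem 2.1 now shows that $V'_\delta$ almost surely contains a continuum. The argument for domains applies to $V'$ unchanged. $\square$

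**Proof of Theorem 3.2.** Let $Q=B(0,2)$. We construct a random set $S\subset\overline Q$ containing a dust that helps to block crossings at intensity $\lambda_*$, but can be avoided at any lower intensity.

For a random set $S\subset\overline Q$, an *$S$-soup of intensity $\lambda$* consists of the sets $x_i+r_iS^i$. Here $(x_i,r_i)$ is a Poisson process on $\mathbb R^d\times(0,1]$ with intensity $\lambda r^{-d-1}dx\,dr$, and the $S^i$ are independent copies of $S$.

For open $S$, let $\lambda(S)$ be the supremum of the intensities at which the complement of this soup contains a continuum with positive probability. By scaling, replacing $(0,1]$ by $(0,c]$ does not change $\lambda(S)$. For cubes, $\lambda(S)$ is positive and finite by Theorem 2.1.

Take $L=\operatorname{diam}Q$ and $N=N(d,L)$. The proofs of Lemma 4.1 and of the disconnected phase use neither closedness nor the particular choice of $L$. They apply to $V'$ if we use outer probability, which is subadditive and is submultiplicative on product spaces. Therefore:

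> **(2)** If the soup with cutoff $L$ covers a wall of $A(0,1)$ on an event of probability greater than $1-1/N$, then $V'_\delta$ is almost surely totally disconnected.

*Step 1: A thin open set.* Let $\Lambda$ be the union of the axis-parallel lines through rational points. Since $d\ge4$, its projection on the last $d-2$ coordinates is a null set. So $\Lambda\subset U:=\mathbb R^2\times U'$ for open sets $U'$ of arbitrarily small volume $|U'|$. For every connected open set $\Omega$, the set $\Lambda\cap\Omega$ is connected and dense in $\Omega$, and hence so is $U\cap\Omega$.

A set $x+r(U\cap Q)$ can meet the plane $\mathbb R^2\times\{0\}$ only if the last $d-2$ coordinates of $x$ lie in $-rU'$. Thus the trace on this plane of a $(U\cap Q)$-soup of intensity $\lambda$ is covered by a planar soup of squares of intensity $\lambda|U'|$. By Theorem 2.1 in the plane, $\lambda(U\cap Q)\to\infty$ as $|U'|\to0$.

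Fix $U$ so that, at intensity $\lambda(U\cap Q)$, the region $R=B(0,1/10)\times(9/10,1]$ contains some $(x_i,r_i)$ with probability at least $1-1/(2N)$.

*Step 2: The set $S$.* The construction depends on deterministic integers $m_1,m_2,\dots$, chosen in Step 3. Take independent $Q$-soups of intensities $2^{-k}$, $k\ge1$. Let $P_k$ be the union of the finitely many cubes of the $k$th soup that meet $Q$ and have $r>1/m_k$.

We define decreasing connected sets $\Omega_k$, each a finite union of open boxes, and increasing compact sets $C_k\subset U_k:=U\cap\Omega_k$. Start with $\Omega_0=Q$ and a fixed closed cube $C_0\subset U_0$. Then put
$$
C_k=C_{k-1}\cup\{x:\operatorname{dist}(x,U_{k-1}^c)\ge1/m_k\},
\qquad
\Omega_k=(\Omega_{k-1}\cap P_k)\cup H_k .
$$
Here $H_k$ is a connected finite union of open rational boxes that contains $C_k$, meets every box of $\Omega_{k-1}\cap P_k$, and has closure in $U_{k-1}$. Such a set exists because $U_{k-1}$ is open, connected and dense in $\Omega_{k-1}$. We take the first one in a fixed enumeration.

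The set $S=\bigcap_k\overline{\Omega}_k$ is compact and connected, and
$$
S\supset\bigcup_kC_k,\qquad
S\supset Q\cap\bigcap_kP_k,\qquad
S\subset U_k\cup\overline P_j\quad(j>k). \tag{3}
$$
Let $\mu$ be the image of $r^{-d-1}dx\,dr\,P(dS)$, $0<r<\infty$, under $(x,r,S)\mapsto x+rS$. Since $C_0\subset S\subset\overline Q$, it satisfies the hypotheses of Section 2.

The numbers $\lambda_k=\lambda(U_k)$ are nondecreasing and bounded by $\lambda(\operatorname{int}C_0)$. Let $\lambda_*$ be their limit.

*Step 3: The choice of $m_k$.* We imitate the proof of the countable sum theorem of dimension theory [10]. Take an independent Poisson process $(x_i,r_i,t_i)$ with intensity $r^{-d-1}dx\,dr\,dt$ on $\mathbb R^d\times(0,1]\times(0,\infty)$. Attach an independent copy of the construction to each point, and set
$$
F_k=\overline Q\setminus\Big(P_k\cup\bigcup_{t_i\le\lambda_{k-1}}\big(x_i+r_i\operatorname{int}C_k^i\big)\Big).
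$$
Fix open sets $G_0\supset\overline B(0,4/3)$ and $G_0'\supset B(0,5/3)^c$ with disjoint closures.

Suppose that $m_1,\dots,m_{k-1}$ have been chosen, which determines $\lambda_{k-1}$. Suppose also that we have random open sets $G_{k-1},G'_{k-1}$ with disjoint closures. As $m_k\to\infty$, the compact set $F_k$ decreases to the part of $\overline Q$ left uncovered by a $U_{k-1}$-soup of intensity $\lambda_{k-1}$ and an independent $Q$-soup of intensity $2^{-k}$. Since $U_{k-1}\subset Q$, these two soups cover a $U_{k-1}$-soup of intensity greater than $\lambda_{k-1}$. So the limit almost surely contains no continuum.

By (F1), the limit is covered by open sets $G_k\supset \overline{G_{k-1}}$ and $G'_k\supset \overline{G'_{k-1}}$ with disjoint closures. They can be chosen measurably, with $G_k$ and the complement of $G'_k$ finite unions of rational cubes. By compactness, we can now choose $m_k$ so large that
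$$
P(F_k\not\subset G_k\cup G_k')\le 2^{-k}/(2N).
$$

The open sets $G=\bigcup_kG_k$ and $G'=\bigcup_kG'_k$ are disjoint. With probability at least $1-1/(2N)$ they cover every $F_k$, and then $\partial G$ misses every $F_k$. In that case each point of $\partial G\subset Q$ lies either in all the $P_k$, or in some $x_i+r_iC_k^i$ with $t_i\le\lambda_*$. By (3), we obtain:

> **(4)** On an event of probability at least $1-1/(2N)$, the set $S$ and an independent $S$-soup of intensity $\lambda_*$ together cover the boundary of an open set $G$ with $\overline B(0,4/3)\subset G\subset B(0,5/3)$.

*Step 4: The case $\lambda=\lambda_*$.* Since $\lambda_*\ge\lambda_0$, an $S$-soup of intensity $\lambda_*$ has a point in $R$ with probability at least $1-1/(2N)$. Let $(x,r)$ be the one with largest $r$. Given $(x,r)$, its shape and the points with $r_i<r$ are unconditioned. So (4) applies after the change of coordinates $y\mapsto(y-x)/r$.

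The set $x+r\,\partial G$ is a wall of $A(0,1)$. Thus a wall is covered on an event of probability at least $(1-1/(2N))^2>1-1/N$. All the sets used have diameter at most $L$, so (2) shows that $V'_\delta$ is almost surely totally disconnected.

*Step 5: The case $\lambda<\lambda_*$.* Choose $k$ with $\lambda<\lambda_k$, and let $J>k$. Number the points of an $S$-soup of intensity $\lambda$ by $i=1,2,\dots$, without looking at their shapes. By (3),
$$
S^i\subset U_k^i\cup\overline{P^i_{J+i}} .
$$
The sets $x_i+r_iU_k^i$ form a $U_k$-soup, and $U_k$ depends only on the first $k$ of the $Q$-soups in Step 2. Conditionally on this $U_k$-soup, the cubes making up the sets $x_i+r_iP^i_{J+i}$ therefore form a Poisson process. By scale invariance, its intensity is at most
$$
\sum_{i\ge1}2^{-J-i}\,r^{-d-1}dx\,dr=2^{-J}r^{-d-1}dx\,dr .
$$
Adding cubes with the missing intensity completes it to a $Q$-soup of intensity $2^{-J}$, independent of the $U_k$-soup.

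Fix $c>1$ such that a translate of $c\operatorname{int}C_0$ contains $\overline Q$. Since $C_0\subset U_k$, the closure of each cube $x+rQ$ can be covered by a correspondingly placed independent copy of $crU_k$. Hence the whole $S$-soup is covered by a $U_k$-soup with $r\in(0,c]$ and intensity $\lambda+c^d2^{-J}$.

For large $J$ this intensity is less than $\lambda_k$. So the complement of the $S$-soup contains a continuum with positive probability. This complement is contained in $V'_\delta$ for $\delta=\operatorname{diam}C_0$, and other cutoffs follow by scaling. $\square$

## References

[1] M. Aizenman, J. T. Chayes, L. Chayes, J. Fröhlich and L. Russo, On a sharp transition from area law to perimeter law in a system of random surfaces, *Comm. Math. Phys.* **92** (1983), 19–69.

[2] E. I. Broman, The existence phase transition for scale invariant Poisson random fractal models, *Ann. Inst. H. Poincaré Probab. Statist.* **56** (2020), 715–733.

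[3] E. I. Broman and F. Camia, Universal behavior of connectivity properties in fractal percolation models, *Electron. J. Probab.* **15** (2010), 1394–1414.

[4] E. I. Broman, F. Camia, M. Joosten and R. Meester, Dimension (in)equalities and Hölder continuous curves in fractal percolation, arXiv:1111.6848.

[5] E. I. Broman, J. Jonasson and J. Tykesson, The existence phase transition for two Poisson random fractal models, *Electron. Commun. Probab.* **22** (2017), no. 21.

[6] J. T. Chayes, L. Chayes and R. Durrett, Connectivity properties of Mandelbrot's percolation process, *Probab. Theory Related Fields* **77** (1988), 307–324.

[7] F. M. Dekking and R. W. J. Meester, On the structure of Mandelbrot's percolation process and other random Cantor sets, *J. Statist. Phys.* **58** (1990), 1109–1126.

[8] J.-B. Gouéré, Subcritical regimes in the Poisson Boolean model of continuum percolation, *Ann. Probab.* **36** (2008), 1209–1220.

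[9] J.-B. Gouéré, Percolation in a multiscale Boolean model, arXiv:1009.3719.

[10] W. Hurewicz and H. Wallman, *Dimension Theory*, Princeton University Press, 1941.

[11] G. F. Lawler and W. Werner, The Brownian loop soup, *Probab. Theory Related Fields* **128** (2004), 565–588.

[12] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Domination by product measures, *Ann. Probab.* **25** (1997), 71–95.

[13] Ş. Nacu and W. Werner, Random soups, carpets and fractal dimensions, arXiv:1009.4782.
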